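# Counting subgraphs of planar and minor-free graphs: subexponential in the pattern, linear in the host

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the copies of an arbitrary $k$-vertex pattern in an $n$-vertex planar graph deterministically in time $2^{O(k/\log k)}n$. The best previous bounds were $2^{O(k)}n$ and $2^{O(k/\log k)}n^{O(1)}$. For directed paths and cycles, matchings and independent sets, the time is $2^{O(\sqrt k)}n$, with no logarithm in the exponent. Both results hold for apex-minor-free graphs and, with an extra polylogarithmic factor in $n$, for graphs excluding any fixed minor.

## 1. Introduction

An *embedding* of a pattern $P$ in a host graph $G$ is an injective map $V(P)\to V(G)$ that preserves edges. It is *induced* if it also preserves non-edges. Dividing the number of embeddings by the number of embeddings of $P$ in itself gives the number of copies. Throughout, $k=|V(P)|$, $n=|V(G)|$ and $2\le k\le n$.

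### Previous results

- Eppstein [10] counted embeddings in planar graphs in time $2^{O(k\log k)}n$. Dorn [8] improved this to $2^{O(k)}n$.
- Bodlaender, Nederlof and van der Zanden [4] solved subgraph isomorphism in $H$-minor-free graphs in time $2^{O(n/\log n)}$.
- Fomin, Lokshtanov, Marx, Pilipczuk, Pilipczuk and Saurabh [11] gave randomized subexponential algorithms for detecting connected patterns in apex-minor-free graphs. For directed paths their time is $2^{O(\sqrt k\log^2k)}n^{O(1)}$.
- Nederlof [19] counted embeddings in planar graphs deterministically in time $2^{O(k/\log k)}n^{O(1)}$. For directed paths and cycles, matchings, independent sets and connected patterns of bounded degree, his time is $2^{\sqrt k\,\mathrm{polylog}\,k}n^{O(1)}$.
- Marx, Pilipczuk and Pilipczuk [17] obtained randomized $2^{\sqrt k\,\mathrm{polylog}\,k}n^{O(1)}$ detection of such patterns in all $H$-minor-free graphs. They left counting for future work.
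- Bentert, Fomin and Golovach [2] gave subexponential algorithms with subcubic dependence on $n$ for weighted planar problems.

### New results

A graph is *apex* if deleting one vertex makes it planar. Planar graphs and graphs of bounded genus exclude a fixed apex graph as a minor. All our algorithms are deterministic.

**Theorem 1.** Fix a graph $H$. Given an $H$-minor-free graph $G$ and any pattern $P$, the embeddings, or the induced embeddings, of $P$ in $G$ can be counted in time

- (a) $2^{O(k/\log k)}\,n$ if $H$ is apex, and in particular for planar $G$;
- (b) $2^{O(k/\log k)}\,n\log^{O(1)}n$ for every $H$.

If $P$ is connected and has bounded degree, or has components of bounded size, the first factor improves to $2^{O(\sqrt k\log k)}$. The embeddings can be listed at an additional amortized cost of $k^{O(1)}$ each in case (a), and $(k\log n)^{O(1)}$ each in case (b).

**Theorem 2.** In a digraph whose underlying graph is $H$-minor-free, the directed paths and the directed cycles with exactly $k$ vertices can be counted in time $2^{O(\sqrt k)}n$ if $H$ is apex, and in time $2^{O(\sqrt k)}n\log^{O(1)}n$ for every fixed $H$. The same holds for matchings and independent sets with $k$ vertices.

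Theorem 1(a) improves the dependence on $k$ of Eppstein and Dorn. It matches Nederlof's dependence on $k$ and reduces his dependence on $n$ to linear. To my knowledge, Theorem 1(b) is the first subexponential parameterized algorithm for counting arbitrary patterns in minor-free graphs. For directed paths, Theorem 2 improves the previous bounds even for randomized detection in planar graphs.

The lower bound in [4] assumes the Exponential Time Hypothesis, which has recently been reported false [20]. I therefore make no claim of optimality in $k$. Nothing below depends on that hypothesis or on its refutation.

Both theorems rest on the following structure theorem.

**Theorem 3.** For every $H$-minor-free graph $G$ and integer $p\ge1$, one can compute in time $n(p\log n)^{O(1)}$ tree decompositions $\mathcal T_1,\dots,\mathcal T_q$ of $G$, where $q=p\lceil\log n\rceil$, and *penalty functions* $z_1,\dots,z_q:V(G)\to\mathbb Z_{\ge0}$ such that
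$$\sum_{v\in\beta}4^{-z_i(v)}=O(p)\ \text{ for every bag }\beta\text{ of }\mathcal T_i,\qquad\sum_{i=1}^q z_i(v)=O(\log n)\ \text{ for every vertex }v.$$

Take $p=\lceil\sqrt k\rceil$. By averaging, every $k$-set has penalty $O(\sqrt k)$ in some decomposition. Bags may be huge, but each has only $2^{O(\sqrt k)}$ subsets of such small penalty, and a dynamic program needs only these subsets. An interpolation identity then combines the decompositions so that every occurrence is counted once.

The use of large bags that meet the solution in few vertices comes from [19, 17]. Passing from vertex weights to a family of decompositions is in the spirit of Dvořák's fractional fragility [9].

## 2. Conventions and tools

Fix $h\ge\max(5,|V(H)|)$, so that $G$ is $K_h$-minor-free. Constants may depend on $H$. We may assume that $P$ is $K_h$-minor-free: this can be tested in time $k^{O(1)}$ [22], and otherwise there are no embeddings.

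Logarithms are binary. We write $f(X)=\sum_{v\in X}f(v)$ and $\langle f,g\rangle=\sum_v f(v)g(v)$. We use a word RAM with words of $\Omega(\log n)$ bits.

We use the following known facts.

- **(F1)** $K_h$-minor-free graphs are $O(1)$-degenerate (Mader). So they have $O(n)$ edges, and adjacency can be tested in constant time after linear preprocessing.
- **(F2)** If $G$ is $K_h$-minor-free and $X\subseteq V(G)$, the sets $N(v)\cap X$ with $v\notin X$ take $O(|X|+1)$ distinct values [12].
- **(F3)** Up to isomorphism, there are $2^{O(b)}$ $K_h$-minor-free graphs with at most $b$ vertices [1].
- **(F4)** There are constants $r,\kappa\ge1$ with the following property [13]. Let $G_0$ be connected and $K_h$-minor-free, and let $\delta\ge1$ be an integer. For $i=1,\dots,r$, let $G_i$ be a component of the subgraph induced by at most $\delta$ consecutive levels of a breadth-first search of $G_{i-1}$. Then any two vertices of $G_r$ are at distance at most $\kappa\delta$ in $G_0$.
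- **(F5)** Graphs of radius $d\ge1$ that exclude a fixed apex minor have treewidth $O(d)$ [6]. For planar graphs see [10].
- **(F6)** If $G$ has treewidth at most $t$, a tree decomposition of width at most $2t+1$ can be found in time $2^{O(t)}n$ [14].

## 3. Separators with vertex costs

We need balanced separators whose cost is bounded by the Euclidean norm of the cost vector. Their existence is known, for planar graphs by Djidjev [7] and for minor-free graphs by Marx, Pilipczuk and Węgrzycki [18]. Since we need near-linear time, we include a proof. It adapts the reweighting method of Bonnet, Korhonen, Le, Li and Masařík [5]; see also [15].

In this section $G=(V,E)$ is $K_h$-minor-free. *Near-linear* means $n(B+\log n)^{O(1)}$, where the input numbers have $B$ bits when written over a common denominator.

**Lemma 4.** Given positive rational functions $c,\ell$ on $V$ and a rational $\Delta>0$, one can find in near-linear time a set $S$ with $c(S)=O(\langle c,\ell\rangle/\Delta)$ and the following property. Any two vertices in one component of $G-S$, possibly equal, are joined in $G$ by a path $Q$ with $\ell(V(Q))\le\Delta$.

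*Proof.* Scale $\ell$ and $\Delta$ so that all $\ell(v)$ and $\delta=\Delta/\kappa$ are integers. Replace each edge $uv$ by a path of $\ell(u)+\ell(v)$ edges. The graph remains $K_h$-minor-free. The *star* of an original vertex $v$ consists of $v$ and the first $\ell(v)$ edges of each incident path.

Start with the components as *pieces*, and perform $r$ rounds. In a round, treat each piece containing an original vertex as follows. Let $d$ be the distance within the piece from one original vertex. Partition $\mathbb Z$ into intervals of $\delta$ consecutive integers. The new pieces are the components of the subgraphs induced by the preimages of these intervals under $d$. Put an original vertex $v$ of the piece into $S$ if $[d(v)-\ell(v),d(v)+\ell(v)]$ meets more than one interval.

For a uniformly random offset of the intervals, this happens with probability at most $2\ell(v)/\delta$. We choose the cheapest offset in each piece, so $c(S)\le2r\langle c,\ell\rangle/\delta$.

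If $v\notin S$, then $\ell(v)<\delta\le\Delta$, and by induction its star stays within one piece. Stars of adjacent vertices intersect, so each component of $G-S$ lies in one final piece. By (F4), two distinct vertices of that component are joined by a subdivided path of length at most $\Delta$. This length is at least the sum of $\ell$ over the original vertices of the path.

The subdivision need not be built. Distances between original vertices of a piece use only edges whose whole path lies in the piece, so Dijkstra's algorithm computes them. Whether such a path survives a round is determined by its length and the distances of its ends. The cheapest offset is found by sorting the endpoints $d(v)\pm\ell(v)$ modulo $\delta$. ∎

**Lemma 5.** There is a constant $\alpha$ with the following property. Given rational functions $c>0$ and $\mu\ge0$ on $V$, and a rational $\rho>0$ with $\langle c,c\rangle\le\rho^2$, one can find in near-linear time a partition $(V',S,V'')$ of $V$ with no edge between $V'$ and $V''$, such that
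$$c(S)\le\alpha\rho,\qquad\mu(V'),\ \mu(V'')\le\tfrac23\mu(V).$$

*Proof.* The case $\mu=0$ is trivial, so assume $\mu(V)=1$. Put $\varepsilon=1/(4h^2)$ and $\Delta=1/(4h^4)$. We first find a set of cost $O(\rho)$ whose deletion leaves only components of measure at most $1-\varepsilon$.

For $j=1,\dots,h^2$, apply Lemma 4 with the lengths
$$\ell_j=c/\rho+f_1+\dots+f_{j-1}$$
to obtain $S_j$. Stop if every component of $G-S_j$ has measure at most $1-\varepsilon$. Otherwise let $K_j$ be the heavy component, and compute a shortest-path tree of $G$ for the vertex lengths $\ell_j$, rooted in $K_j$. Let $Q_j(x)$ be the vertex set of the tree path from the root to $x$ if $x\in K_j$, and the empty set otherwise. Define
$$f_j(v)=\Pr_{x\sim\mu}[v\in Q_j(x)].$$
These values are subtree sums, so they are easy to compute.

Lemma 4 gives $\langle f_j,\ell_j\rangle=\mathbb E\,\ell_j(Q_j(x))\le\Delta$. Hence
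$$\langle f_j,c\rangle\le\rho\Delta,\qquad\langle f_j,f_i\rangle\le\Delta\quad(i<j).$$
It follows that $\langle c,\ell_j\rangle\le\rho+h^2\rho\Delta\le2\rho$, so every $S_j$ has cost $O(\rho)$.

Suppose that the process does not stop. Give the vertices $a$ and the edges $ab$ of $K_h$ distinct indices $j(a)$ and $j(ab)=j(ba)$. For each ordered pair $a\ne b$, sample $x_{ab}\sim\mu$ independently, and consider the paths $Q_{j(a)}(x_{ab})$ and $Q_{j(ab)}(x_{ab})$.

There are fewer than $2h^2$ such paths, and each is empty with probability less than $\varepsilon$. Two paths with different indices $i,j$ and different sample points intersect with probability at most $\langle f_i,f_j\rangle\le\Delta$. There are fewer than $2h^4$ such pairs. So for some outcome none of these events occurs.

For that outcome, the sets $B_a=\bigcup_{b\ne a}Q_{j(a)}(x_{ab})$ are connected and pairwise disjoint. So are the sets $E_{ab}=Q_{j(ab)}(x_{ab})\cup Q_{j(ab)}(x_{ba})$. Each $E_{ab}$ meets $B_a$ and $B_b$ and no other $B_{a'}$. This gives a $K_h$ minor, a contradiction.

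Repeat the procedure inside the heaviest component $O(1/\varepsilon)$ times, until all components have measure at most $1/2$. If some component has measure at least $1/3$, let it be $V'$. Otherwise add components to $V'$ until its measure reaches $1/3$ or none remain. The other components form $V''$. ∎

## 4. Tree decompositions with penalties

For a penalty function $z$, write $\gamma(v)=4^{-z(v)}$. We first construct one decomposition that has small average penalty for given vertex weights. The set $R$ below is needed only in Section 8.

**Proposition 6.** There is an integer constant $C$ with the following property. Let $G=(V,E)$ be $K_h$-minor-free, let $R\subseteq V$, let $p\ge1$ be an integer, and let $w:V\to\mathbb Z_{\ge1}$ have total $W$. In time $n\log^{O(1)}(2pW)$ one can compute a function $z:V\to\mathbb Z_{\ge0}$ vanishing on $R$, and a rooted binary tree decomposition whose root bag contains $R$, such that:

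1. $\sum_v w(v)2^{z(v)}\le(1+C/p)W$.
2. Every bag $\beta$ has $\gamma(\beta)\le|R|+Cp$, and all but at most $4|R|^5$ bags have $\gamma(\beta)\le Cp$.

*Proof.* Put $\nu(v)=\lfloor\log_8w(v)\rfloor$. For integers $j\ge0$ define
$$c_j(v)=\min\{1,4^{\nu(v)-j}\},\qquad m_j(U)=\sum_{v\in U}c_j(v)^2.$$
The *level* of a set $U$ is the least $j\ge0$ with $m_j(U)\le p^2$. Passing to a subset does not increase the level. Levels are at most $\lceil\log_8W\rceil$, since for that $j$ we have $c_j(v)^2\le w(v)/W$. As $c_{j-1}\le4c_j$,
$$m_j(U)>p^2/16\quad\text{whenever }U\text{ has level }j\ge1.\tag{1}$$

**Construction.** Each node carries a set $U$ of vertices whose penalties are not yet defined, and a set $B\supseteq N(U)$ of vertices whose penalties are defined. Here $N(U)$ is the set of neighbours outside $U$. Set $z=0$ on $R$, and give the root $U=V\setminus R$ and $B=R$. If $R=V$, the single bag $R$ suffices.

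At a node $(U,B)$, let $j$ be the level of $U$ and let $g=\gamma(B)$. Consider the graph on $U\cup B$ formed by the edges with an end in $U$. Give each $v\in U$ the cost $c_j(v)$, and each $v\in B$ the cost $p\gamma(v)/\lceil\sqrt g\,\rceil$. Since $\gamma\le1$, the squared costs sum to at most $2p^2$. Apply Lemma 5 with $\rho=2p$ and the following measure:

- at even depth, $\mu=c_j^2$ on $U$ and $\mu=0$ on $B$;
- at odd depth, $\mu=\gamma$ on $B$ and $\mu=0$ on $U$.

Let $(V',S,V'')$ be the result. We *place* each $v\in S\cap U$ at this node and set $z(v)=\max\{0,j-\nu(v)\}$, so that $\gamma(v)=c_j(v)$. Then
$$\gamma(S\cap U)\le2\alpha p,\qquad\gamma(S\cap B)\le2\alpha\lceil\sqrt g\,\rceil.\tag{2}$$
The bag of the node is $B\cup(S\cap U)$. For each nonempty set $U'$ among $U\cap V'$ and $U\cap V''$, create a child $(U',N(U'))$. Note that $N(U')$ is contained in the parent's bag.

**Depth and time.** A node of even depth and level $j$ multiplies $m_j(U)$ by at most $2/3$. Since $(2/3)^7<1/16$, inequality (1) shows that a root-to-leaf path has at most 14 nodes of any given level $j\ge1$. Since $m_0(U)=|U|$, it has $O(\log 2n)$ nodes of level $0$. So the depth is $O(\log2W)$.

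The sets $U$ at one depth are disjoint, so by (F1) their graphs have total size $O(n)$. All numbers have $O(\log(2pW))$ bits. The time bound follows.

**Validity.** Regard the vertices of $R$ as placed at the root. A vertex $v$ placed at a node $x$ occurs in the bag of $x$, and otherwise exactly at those proper descendants whose set $U$ contains a neighbour of $v$. These nodes form a connected subtree.

Two adjacent unplaced vertices are never sent to different children. So the ends of an edge are placed at comparable nodes, and both lie in the bag of the deeper one. Thus we have a tree decomposition.

**Property 2.** Let $g'$ be the value of $g$ at a child. By (2), $g'\le g+2\alpha p$ always holds. At odd depth we have the stronger bound
$$g'\le\tfrac23g+2\alpha\lceil\sqrt g\,\rceil+2\alpha p\le\tfrac34g+O(p).$$
Hence a bag at depth $d$ satisfies
$$\gamma(\beta)\le(3/4)^{\lfloor d/2\rfloor}|R|+O(p).$$
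The first term exceeds $1$ only if $R\neq\emptyset$ and $d<5\log|R|+1$. A binary tree has at most $4|R|^5$ such nodes.

**Property 1.** Nodes of level $0$ assign only the penalty $0$. Suppose that a node of level $j\ge1$ assigns $z(v)>0$. Then
$$w(v)2^{z(v)}\le8^{\nu(v)+1}2^{j-\nu(v)}=8^{j+1}\gamma(v).$$
By (2) and (1), the node therefore contributes at most
$$8^{j+1}\cdot2\alpha p\le\frac{256\alpha}{p}\sum_{v\in U}8^jc_j(v)^2$$
to the sum $\sum_v w(v)(2^{z(v)}-1)$.

A vertex $v$ belongs to $U$ at no more than 14 nodes of each positive level. Moreover,
$$\sum_{j\ge0}8^jc_j(v)^2=\sum_{j=0}^{\nu(v)}8^j+8^{\nu(v)}\sum_{i\ge1}2^{-i}\le3w(v).$$
So $\sum_v w(v)(2^{z(v)}-1)\le(256\cdot14\cdot3)\,\alpha W/p$, as required. ∎

We now apply multiplicative weights.

**Corollary 7.** Let $G,R,p$ be as above, and let $\lambda\ge\max(1,\log n)$ be an integer. Put $q=p\lambda$ and $L=(2C+1)\lambda$. In time $n(2p\lambda)^{O(1)}$ one can compute rooted binary tree decompositions $\mathcal T_1,\dots,\mathcal T_q$ and penalty functions $z_1,\dots,z_q$ such that
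$$\sum_{i=1}^qz_i(v)\le L\quad\text{for every vertex }v.\tag{3}$$
Each root bag contains $R$, each $z_i$ vanishes on $R$, and each pair $(\mathcal T_i,z_i)$ has property 2 of Proposition 6.

*Proof.* Start with $w_1\equiv1$. Apply Proposition 6 to $w_i$ to obtain $(\mathcal T_i,z_i)$, and set $w_{i+1}=w_i2^{z_i}$. Then
$$2^{\sum_iz_i(v)}=w_{q+1}(v)\le w_{q+1}(V)\le n(1+C/p)^{p\lambda}\le2^L.$$
This proves (3). It also bounds every total weight by $2^L$, which gives the running time. ∎

Taking $R=\emptyset$ and $\lambda=\lceil\log n\rceil$ proves Theorem 3.

**Lemma 8.** If $\gamma(\beta)\le g$, then $\beta$ has at most $4^se^g$ subsets $Y$ with $z(Y)\le s$, and each has at most $s+g$ elements.

*Proof.* Their number is at most
$$\sum_{Y\subseteq\beta}4^{s-z(Y)}=4^s\prod_{v\in\beta}(1+\gamma(v))\le4^se^g.$$
Each contains at most $s$ vertices of positive penalty and at most $g$ vertices of penalty zero. ∎

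## 5. Counting every occurrence once

Let $\Phi$ be the set of objects to be counted: embeddings, paths, cycles, matchings or independent sets. Each $\varphi\in\Phi$ occupies a set $V(\varphi)$ of exactly $k$ vertices, and $|\Phi|\le n^k$. For vertex weights $\omega$ in a commutative ring, define
$$Z(\omega)=\sum_{\varphi\in\Phi}\ \prod_{v\in V(\varphi)}\omega_v.$$
The next lemma takes the place of the inclusion–exclusion arguments of [19].

**Lemma 9.** Suppose that $z_1,\dots,z_q$ satisfy (3), and put $s=\lfloor kL/q\rfloor$. For integer weights $\omega$, define the polynomials
$$f_v(\tau)=\omega_v\,\tau^{L-\sum_iz_i(v)}\prod_{i=1}^q(\tau-i)^{z_i(v)}.$$
Then $Z(\omega)$ is determined by the values of $Z(f)$ in the rings $\Lambda_i=\mathbb Z[\tau]/((\tau-i)^{s+1})$ for $i=1,\dots,q$. In $\Lambda_i$, with $z=z_i$, we have
$$\prod_{v\in Y}f_v=0\quad\text{whenever }z(Y)>s.\tag{4}$$

*Proof.* Each $f_v$ is $\omega_v$ times a monic polynomial of degree $L$. So $Z(f)$ has degree at most $kL$, and its coefficient of $\tau^{kL}$ is $Z(\omega)$. The moduli $(\tau-i)^{s+1}$ are pairwise coprime over $\mathbb Q$ and have total degree $q(s+1)>kL$. By the Chinese remainder theorem, the residues determine $Z(f)$. Finally, the product in (4) is divisible by $(\tau-i)^{z_i(Y)}$. ∎

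**Cost of arithmetic.** We will have $|\omega_v|\le k$. The coefficients of $Z(f)$ in powers of $\tau-i$ then have absolute value at most $n^kk^k(q+1)^{kL}$. We compute modulo the least power of two exceeding twice this bound. A ring operation then takes $(kLq)^{O(1)}$ word operations. The final reconstruction is one linear system, solved in time $(kLq\log n)^{O(1)}\le(kLq)^{O(1)}n$.

## 6. The dynamic programs

In this section we are given a tree decomposition whose tree has bounded degree, a penalty function $z$, an integer $s$, and weights $f_v$ in a commutative ring $\Lambda$ that satisfy (4). We compute $Z(f)$. Ring operations count as single steps.

Call $Y$ *admissible* if $|Y|\le k$ and $z(Y)\le s$. For a bag $\beta$, let $N_\beta$ be the number of its admissible subsets and $m_\beta$ their maximum size.

First delete all vertices with $z(v)>s$, since they have weight zero. Afterwards $|\beta|<N_\beta$. Then make the decomposition *nice* in the usual way. The root and leaf bags are empty, and every non-leaf node introduces a vertex, forgets a vertex, or joins two children with the same bag. An old bag $\beta$ gives rise to $O(|\beta|+1)$ nodes whose bags are subsets of $\beta$. Let $F_x$ be the set of vertices that occur below a node $x$ but not in its bag.

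### 6.1 Arbitrary patterns

We use the symmetry reduction of Bodlaender, Nederlof and van der Zanden [4]. Put $b=\lfloor\varepsilon\log k\rfloor$ for a small constant $\varepsilon>0$. For $X\subseteq V(P)$, call a component of $P-X$ *small* if it has at most $b$ vertices.

Two small components $K,K'$ have the same *type* if some isomorphism $P[X\cup K]\to P[X\cup K']$ fixes $X$ pointwise. Every other component has a type of its own. For a given $X$, the types can be computed in time $b!\,k^{O(1)}=2^{O(\sqrt k)}$.

The *profile* of a union of components of $P-X$ records how many components of each type it contains. Let $\sigma(m)$ be the maximum number of profiles over all $X$ with $|X|\le m$.

**Lemma 10.** If $m=O(\sqrt k)$, then $\sigma(m)=2^{O(k/\log k)}$. If in addition $P$ is connected and has bounded degree, or has components of bounded size, then $\sigma(m)=2^{O(\sqrt k)}$.

*Proof.* At most $k/(\varepsilon\log k)$ components are not small, and each contributes a factor $2$.

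Contract each component of $P-X$ to a vertex. By (F2), the components have $O(m+1)$ distinct neighbourhoods in $X$. Fewer than $h$ components share a neighbourhood of size at least $h$, since $K_{h,h}$ has a $K_h$ minor. For a neighbourhood of size less than $h$, (F3) gives at most $2^{O(b)}2^{hb}$ small types. This is $O(k^{1/4})$ if $\varepsilon$ is small enough.

So there are $O(k^{3/4})$ small types, and each contributes a factor of at most $k+1$. This proves the first bound.

In the two special cases, $O(m)$ components of $P-X$ have a neighbour in $X$, and the remaining components have $O(1)$ types. Hence $\sigma(m)\le2^{O(m)}k^{O(1)}$. ∎

**Lemma 11.** For embeddings, and for induced embeddings, $Z(f)$ can be computed in $\sum_\beta2^{O(\sqrt k)}\bigl(N_\beta\,k^{m_\beta}\sigma(m_\beta)\bigr)^{O(1)}$ steps.

*Proof.* For the induced problem, read "induced embedding" throughout. A *state* at a node $x$ is a pair $(\psi,A)$. Here $\psi$ is an embedding of $P[X]$ into the bag, for some $X\subseteq V(P)$, with admissible image, and $A$ is a union of components of $P-X$.

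Let $T_x(\psi,A)$ be the sum of $\prod_{u\in A}f_{\varphi(u)}$ over the embeddings $\varphi$ of $P[X\cup A]$ that extend $\psi$, map $A$ into $F_x$, and meet every bag below $x$ in an admissible set. Entries that are not states are zero. At a leaf, the only nonzero entry is $T_x(\emptyset,\emptyset)=1$. By (4), the entry $(\emptyset,V(P))$ at the root equals $Z(f)$.

*Introducing $v$, with child $y$.* The vertex $v$ has no neighbour in $F_x$. If $v$ is not in the image of $\psi$, then $T_x(\psi,A)=T_y(\psi,A)$. If $v=\psi(u)$, the entry is zero when $u$ has a neighbour in $A$, and equals $T_y(\psi|_{X-u},A)$ otherwise.

*Forgetting $v$, with child $y$.* We distinguish which pattern vertex, if any, maps to $v$:
$$T_x(\psi,A)=T_y(\psi,A)+f_v\sum_{u\in A}T_y(\psi\cup\{u\mapsto v\},\,A-u).$$

*Joining $y$ and $y'$.* The sets $F_y$ and $F_{y'}$ are disjoint, and no edge joins them. So
$$T_x(\psi,A)=\sum_{A'}T_y(\psi,A')\,T_{y'}(\psi,A\setminus A'),$$
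where $A'$ ranges over the unions of components contained in $A$.

If $A_1$ and $A_2$ have the same profile, some isomorphism $P[X\cup A_1]\to P[X\cup A_2]$ fixes $X$ pointwise. Composing with it shows that their entries agree. We therefore store one entry for each $\psi$ and each profile. At a join, if $A$ has profile $(a_i)$, the terms in which $A'$ has profile $(a'_i)$ are all equal, and there are $\prod_i\binom{a_i}{a'_i}$ of them.

A node arising from $\beta$ thus stores at most $N_\beta k^{m_\beta}\sigma(m_\beta)$ entries. Each is a sum of at most $k+\sigma(m_\beta)$ terms. ∎

### 6.2 Paths, cycles, matchings and independent sets

For these objects we avoid the factor $k^{m_\beta}$. Unwanted cycles are cancelled by pairing commuting with anticommuting variables. This device is known from the study of self-avoiding walks [16] and is related to the determinant method of [3].

**Lemma 12.** For the objects of Theorem 2, $Z(f)$ can be computed in $\sum_\beta(k\,2^{m_\beta}N_\beta)^{O(1)}$ steps.

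*Proof.* Work over the ring $\Lambda[\xi,\eta]/(\xi^{k+1},\eta^2)$.

*Paths.* For every vertex $v$, adjoin generators $a_v^+,a_v^-,\theta_v^+,\theta_v^-$, each of square zero. The $a$'s commute with everything, and the $\theta$'s anticommute with one another. Put
$$E=\prod_{\text{arcs }(u,v)}\bigl(1+a_u^+a_v^-+\theta_u^+\theta_v^-\bigr).$$
Every factor has even degree in the $\theta$'s, so the factors commute.

Each element $J$ can be written uniquely as $\sum_M M\cdot J[M]$, where $M$ ranges over the 16 monomials in the generators of $v$, and $J[M]$ does not involve these generators. Define
$$I_vJ=J[1]+\xi f_v\bigl(J[a_v^-a_v^+]+J[\theta_v^-\theta_v^+]+\eta J[a_v^+]+J[a_v^-]\bigr).$$
All the selected monomials have even $\theta$-degree, so the maps $I_v$ commute. Also $I_v(JJ')=(I_vJ)J'$ if $J'$ does not involve the generators of $v$.

Apply all the maps $I_v$ to $E$. A term of $E$ selects a set of arcs and colours each of them $a$ or $\theta$. It survives only if the arcs form vertex-disjoint $a$-coloured paths and monochromatic cycles. Each used vertex then contributes $\xi f_v$, and each path contributes $\eta$. Each $\theta$-coloured cycle contributes $-1$, because
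$$\theta_1^+\theta_2^-\,\theta_2^+\theta_3^-\cdots\theta_r^+\theta_1^-=-\prod_{i=1}^r\theta_i^-\theta_i^+.$$
The two colourings of any cycle therefore cancel. So the coefficient of $\xi^k\eta$ is $Z(f)$.

*Cycles.* Use instead
$$I_vJ=J[1]+\xi f_v\bigl((1+\eta)J[a_v^-a_v^+]+J[\theta_v^-\theta_v^+]\bigr).$$
Only disjoint unions of cycles survive. Summed over its two colours, a cycle of length $r$ contributes $(1+\eta)^r-1=r\eta$. So the coefficient of $\xi^k\eta$ is $kZ(f)$. In our application we compute with $\lceil\log k\rceil$ extra bits, recover the integer coefficients, and divide by $k$.

*Matchings.* Use one commuting generator per vertex with $a_v^2=0$, edge factors $1+a_ua_v$, and $I_vJ=J[1]+\xi f_vJ[a_v]$. The coefficient of $\xi^k$ is $Z(f)$.

*Independent sets.* Use one commuting generator per vertex with $a_v^2=a_v$, edge factors $1-a_ua_v$, and $I_vJ=J|_{a_v=0}+\xi f_vJ|_{a_v=1}$. Again the coefficient of $\xi^k$ is $Z(f)$.

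*Evaluation.* Let $J_x$ be obtained by multiplying the factors of all arcs (or edges) with an end in $F_x$, and then applying $I_v$ for all $v\in F_x$. It involves only generators of the bag of $x$.

At a leaf, $J_x=1$. Introducing a vertex changes nothing, and a join multiplies the two children's values. To forget $v$, multiply by the factors of the arcs between $v$ and the rest of the bag, and apply $I_v$.

After each multiplication, discard every monomial whose set $Y$ of involved vertices is not admissible. This does not change the result. Later multiplications either annihilate the monomial or keep each $v\in Y$ involved until $I_v$ is applied. So its final contribution is a multiple of $\prod_{v\in Y}\xi f_v$, which is zero by (4) and $\xi^{k+1}=0$. At most $16^{m_\beta}N_\beta$ monomials remain, and the bound follows. ∎

## 7. Counting in all minor-free graphs

From now on, $p=\lceil\sqrt k\rceil$. For any choice of $\lambda$ in Corollary 7, the threshold of Lemma 9 is
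$$s=\lfloor(2C+1)k/p\rfloor=O(\sqrt k).$$
Call a bag *ordinary* if $\gamma(\beta)\le Cp$. By Lemma 8, an ordinary bag has $N_\beta=2^{O(\sqrt k)}$ and $m_\beta=O(\sqrt k)$. By Lemmas 10–12, it costs at most $\Gamma(k)$ steps, where
$$\Gamma(k)=\begin{cases}2^{O(k/\log k)}&\text{for arbitrary patterns,}\\2^{O(\sqrt k\log k)}&\text{for the special patterns of Theorem 1,}\\2^{O(\sqrt k)}&\text{for the objects of Theorem 2.}\end{cases}$$

Apply Corollary 7 with $R=\emptyset$ and $\lambda=\lceil\log n\rceil$. All bags are ordinary, and the decompositions have total size $n(k\log n)^{O(1)}$. Run the dynamic program on each $\mathcal T_i$ over $\Lambda_i$, with $\omega\equiv1$, and combine the results by Lemma 9. The total time is $\Gamma(k)\,n\,(k\log n)^{O(1)}$. This proves the counting bounds of Theorems 1 and 2 for general $H$.

## 8. Linear time

Now let $H$ be apex. We reduce the treewidth to $O(k)$ and then cut the graph into parts whose size depends only on $k$. This replaces $\log n$ by a polynomial in $k$. A few bags become expensive, but they are rare enough to be paid for.

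### 8.1 Reduction to treewidth $O(k)$

We use Baker's layering, as in [10]. Run breadth-first search in each component. Let $\chi(v)\in\{0,\dots,k\}$ be the depth of $v$ modulo $k+1$, and put $G_i=G-\chi^{-1}(i)$.

Each component of $G_i$ lies in at most $k$ consecutive levels. Contracting the earlier levels and deleting the later ones gives a minor of $G$ that contains this component and has radius at most $k$. By (F5), $G_i$ has treewidth at most some $t=O(k)$.

Let $F(\tau)$ be the value of $Z$ for the weights $\tau-\chi(v)$. This polynomial has degree at most $k$, and its coefficient of $\tau^k$ is $|\Phi|$. Therefore
$$|\Phi|=\frac1{k!}\sum_{i=0}^k(-1)^{k-i}\binom ki F(i).$$
The weights $i-\chi(v)$ vanish outside $G_i$, so $F(i)$ is a weighted count in $G_i$. It thus suffices to compute $Z(\omega)$, with $|\omega_v|\le k$, in a $K_h$-minor-free graph of treewidth at most $t$.

### 8.2 A coarse decomposition

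An *adhesion* of a tree decomposition is the intersection of two adjacent bags. The shrinking step in the next proof follows an idea of Reed and Wood [21].

**Lemma 13.** Let $G$ be $K_h$-minor-free with treewidth at most $t$. There is a number $D=2^{O(t)}$, depending only on $h$ and $t$, with the following property. For every integer $M\ge D$, one can compute in time $n(t+\log M)^{O(1)}$ a tree decomposition such that:

- the tree has maximum degree at most $3$ and at most $n/M$ edges;
- every adhesion has size at most $D$;
- every bag has size $O(DM)$, and the bag sizes sum to at most $2n$.

*Proof.* We first show that, for suitable constants $\varepsilon>0$ and $n_0$, a graph with $n>n_0$ vertices can be shrunk in linear time to a minor with at most $(1-\varepsilon)n$ vertices by merging disjoint pairs.

Find a maximal matching, with $m$ edges. If $m\ge\varepsilon n$, contract it. Otherwise, the unmatched vertices form an independent set, and by (F2) they have $O(m+1)$ distinct neighbourhoods. Radix sorting then finds at least $(n-2m-O(m+1))/2\ge\varepsilon n$ disjoint pairs with equal neighbourhoods. Merging such a pair amounts to deleting one of its vertices.

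After $O(t)$ rounds, the graph either has at most $n_0$ vertices, in which case we take a single bag, or is small enough for (F6) to run in time $O(n)$. We obtain a rooted binary tree decomposition of the small graph, of width $O(t)$, with at most $C_0n$ nodes for a constant $C_0$.

Each vertex of the small graph represents $2^{O(t)}$ original vertices. Replacing each by the set it represents gives a tree decomposition of $G$ with bags of size at most $D=2^{O(t)}$. We postpone this replacement until the end.

Put $r_0=6C_0M$. Going upwards, mark a node if more than $r_0$ nodes of its subtree are reachable from it without entering a marked node. This marks at most $C_0n/r_0$ nodes. Close the marked set under lowest common ancestors, which at most doubles its size. Now every component of unmarked nodes has at most $r_0$ nodes and at most two marked neighbours.

Contract each such component to one node, taking the union of its bags. The new tree has degree at most $3$. Every edge has a marked end, so there are at most $6C_0n/r_0=n/M$ edges.

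Finally perform the postponed replacement. Adhesions have size at most $D$, and bags have size at most $r_0D$. In any tree decomposition, the sum of the bag sizes equals $n$ plus the sum of the adhesion sizes. Here this is at most $n+Dn/M\le2n$, which also bounds the work of the replacement. ∎

### 8.3 The algorithm

Apply Lemma 13 with $D=2^{O(k)}$ and $M=2^{C_1k^2}$, where the constant $C_1$ is chosen below. For a node $x$, let $V_x$ be its bag and $R_x$ the union of its adhesions. Then $|R_x|\le3D$.

Apply Corollary 7 to every pair $(G[V_x],R_x)$, with $p=\lceil\sqrt k\rceil$ and one common value $\lambda=O(\log(DM))=O(k^2)$. This takes time $k^{O(1)}n$ in total.

For each $i\le q=p\lambda$, join the roots of the $i$-th decompositions along the edges of the coarse tree. A vertex lying in several sets $V_x$ belongs to each of the corresponding sets $R_x$. So it lies in each of those root bags and has penalty zero in each part. We thus obtain a tree decomposition $\mathcal T_i$ of the whole graph, with a tree of bounded degree, and a well-defined penalty function $z_i$. These functions satisfy (3).

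Now run the dynamic programs and combine the results by Lemma 9. Since $q$ and $L$ are polynomial in $k$, a ring operation costs $k^{O(1)}$. The ordinary bags cost $\Gamma(k)k^{O(1)}n$ in total.

It remains to bound the cost of the other bags. They arise only at nodes $x$ with $R_x\neq\emptyset$, and there are at most $2n/M$ such nodes. For each $i$, such a node gives at most $4(3D)^5=2^{O(k)}$ non-ordinary bags.

Each of these has $\gamma(\beta)\le3D+Cp$. After the vertices of penalty greater than $s$ are deleted, it has at most $4^s\gamma(\beta)=2^{O(k)}$ vertices. Admissible sets have at most $k$ elements, so $N_\beta=2^{O(k^2)}$, $m_\beta\le k$ and $\sigma(m_\beta)\le2^k$. By Lemmas 11 and 12, the bag costs $2^{O(k^2)}$ steps.

For each $i$, the non-ordinary bags therefore cost $(n/M)\,2^{O(k^2)}$ steps, where the constant in the exponent does not depend on $C_1$. For large enough $C_1$, this is $O(n)$.

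The total time, including the $k+1$ graphs of Section 8.1, is $\Gamma(k)k^{O(1)}n$. This completes the proof of Theorem 2 and of the counting statements of Theorem 1.

## 9. Listing

Consider all the decompositions constructed above. There are $k^{O(1)}$ of them in the apex case, over all the graphs $G_i$, and $(k\log n)^{O(1)}$ in general.

Say that a decomposition *covers* an embedding if its graph contains the image and the image has penalty at most $s$. Every embedding is covered by some decomposition. Indeed, in the apex case the image misses one of the $k+1$ classes of $\chi$, and in both cases (3) and averaging give a penalty of at most $\lfloor kL/q\rfloor=s$.

For each decomposition, compute the tables of Lemma 11 over $\mathbb Z$ with all weights equal to $1$. The root entry counts a set of embeddings that includes all those covered by this decomposition. We enumerate this set, and print an embedding only if the current decomposition is the first that covers it. It remains to enumerate the set in amortized time $k^{O(1)}$ per member.

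Call a state with $A\ne\emptyset$ *idle* if its recurrence has exactly one nonzero term, and this term passes $(\psi,A)$ unchanged to a child. For fixed $x$ and $\psi$, this depends only on the profile of $A$. With each stored idle state, keep a pointer to the first non-idle state reached by following such terms. Also store the component types, and the nonzero terms of each entry grouped by profile. All of this fits within the time needed to compute the tables.

Enumerate by backtracking from the root entry. Maintain a partial embedding and a list of pending states. Their sets $A$ are nonempty and disjoint, so there are at most $k$ of them. In one step, take the first pending state, follow its pointer if it is idle, and branch over the nonzero terms of the recurrence. States with $A=\emptyset$ are dropped. Each branch is generated in time $k^{O(1)}$.

The terms of a recurrence partition the embeddings it counts. So the leaves of the search tree correspond bijectively to the embeddings being enumerated, and there are fewer branching steps than leaves.

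A non-branching step assigns a pattern vertex, splits a set $A$ into two nonempty parts, or removes a vertex from the domain of $\psi$. On a root-to-leaf path, the first two events occur at most $k$ times each, and hence the third occurs $O(k^2)$ times. The search tree therefore has $O(k^2)$ nodes per leaf. This completes the proof of Theorem 1. ∎

## References

1. O. Amini, F. V. Fomin, S. Saurabh. Counting subgraphs via homomorphisms. *SIAM J. Discrete Math.*, 2012.
2. M. Bentert, F. V. Fomin, P. A. Golovach. A framework for parameterized subexponential-subcubic-time algorithms for weighted problems in planar graphs. arXiv:2604.00891, 2026.
3. H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Inform. Comput.*, 2015.
4. H. L. Bodlaender, J. Nederlof, T. C. van der Zanden. Subexponential time algorithms for embedding $H$-minor free graphs. ICALP 2016.
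5. É. Bonnet, T. Korhonen, H. Le, J. Li, T. Masařík. Separator theorem for minor-free graphs in linear time. STOC 2026; arXiv:2512.01587.
6. E. D. Demaine, M. Hajiaghayi. Equivalence of local treewidth and linear local treewidth and its algorithmic applications. SODA 2004.
7. H. N. Djidjev. Partitioning planar graphs with vertex costs: algorithms and applications. *Algorithmica*, 2000.
8. F. Dorn. Planar subgraph isomorphism revisited. STACS 2010.
9. Z. Dvořák. Sublinear separators, fragility and subexponential expansion. *European J. Combin.*, 2016.
10. D. Eppstein. Subgraph isomorphism in planar graphs and related problems. *J. Graph Algorithms Appl.* 3(3), 1999.
11. F. V. Fomin, D. Lokshtanov, D. Marx, Ma. Pilipczuk, Mi. Pilipczuk, S. Saurabh. Subexponential parameterized algorithms for planar and apex-minor-free graphs via low treewidth pattern covering. *SIAM J. Comput.*, 2022.
12. J. Gajarský et al. Kernelization using structural parameters on sparse graph classes. *J. Comput. System Sci.*, 2017.
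13. P. Klein, S. Plotkin, S. Rao. Excluded minors, network decomposition, and multicommodity flow. STOC 1993.
14. T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. FOCS 2021.
15. H. Le, J. Spalding-Jamieson. Flow-optimal separators for minor-free and induced-minor-free graphs in linear time via follow the regularized leader. arXiv:2611.05756, 2026.
16. G. Parisi, N. Sourlas. Self avoiding walk and supersymmetry. *J. Physique Lettres*, 1980.
17. D. Marx, Ma. Pilipczuk, Mi. Pilipczuk. Pattern-sparse tree decompositions in $H$-minor-free graphs. arXiv:2603.29825, 2026.
18. D. Marx, Mi. Pilipczuk, K. Węgrzycki. Weighted treewidth on minor-free graphs: combinatorics and approximation. arXiv:2612.17200, 2026.
19. J. Nederlof. Detecting and counting small patterns in planar graphs in subexponential parameterized time. STOC 2020; arXiv:1904.11285.
20. OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
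21. B. Reed, D. R. Wood. A linear-time algorithm to find a separator in a graph excluding a minor. *ACM Trans. Algorithms*, 2009.
22. N. Robertson, P. D. Seymour. Graph minors XIII: the disjoint paths problem. *J. Combin. Theory Ser. B*, 1995.
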